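\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{asump}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lossless double-negative metamaterials in a chiral medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
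\maketitle

\begin{abstract}
We study electromagnetic scattering by a dilute periodic cloud of non-absorbing plasmonic particles in a chiral medium. Ammari, Wu and Yu predicted that such a cloud is double-negative near a resonance. We identify the effective medium, including its local field term, and find the exact range in which its permittivity and permeability are both negative. For isotropic arrangements of particles of any smooth shape, we prove that the far fields of the full Maxwell system converge to the effective ones in mean square with respect to the rescaled detuning. No absorption, weak coupling or stability hypothesis is needed. For identical symmetric particles on a cubic lattice, pointwise convergence is false: on a dense $G_\delta$ set of detunings, the upper limit of the error is the largest value allowed by conservation of energy. Finally, we construct arrangements of balls, with finitely many radii, for which the convergence is uniform on an interval of double-negative detunings.
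\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35B27, 35Q61, 78M40.

\noindent\textbf{Keywords.} Plasmonic particles, chiral media, effective medium theory, double-negative metamaterials, sign-changing coefficients.

\section{Introduction}

A slab with negative permittivity and permeability can refocus evanescent waves, and so image details smaller than the wavelength \cite{pendry}. Absorption degrades this effect, which makes composites with little or no loss especially interesting. Most designs combine an electric resonator with a magnetic one. In a chiral host the two responses are coupled, and one resonance can already produce negative refraction \cite{pendry2,TSJ}.

Ammari, Wu and Yu \cite{AWY} gave this mechanism a mathematical form. They placed small particles of real negative permittivity in a chiral medium and replaced each by a pair of dipoles. Their main theorem states that the resulting effective permittivity and permeability are negative when a tuning parameter is close enough to one. The passage from the particles to the effective medium is conditional. It assumes that certain singular Riemann sums converge to the corresponding integral, that the interaction matrix is small, and that the limit problem is well posed.

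The main difficulty is stability. The collective resonances of a periodic cloud accumulate on a Bloch spectrum and a boundary layer spectrum \cite{BDT}. Homogenization with real sign-changing coefficients is known for contrasts of small or large modulus, which avoid these spectra \cite{BDT,BCRR}; laminates are studied in \cite{waurick}. Double-negative media have been derived from high-contrast structures with two kinds of elements \cite{CL,LS}. For clouds of small particles, moderate contrasts are treated in \cite{CS}. An error estimate with negative effective permeability and unchanged permittivity is stated in \cite{CGS1} for high-index particles. The recent paper \cite{CGS2} proves a point interaction approximation for hybrid dimers under smallness conditions, and leaves their double-negative homogenization to future work. We know of no convergence theorem for the lossless chiral problem.

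In this paper we settle that problem for periodic clouds with an isotropic limit. We first prove that the particle system converges to an explicit effective medium in mean square with respect to the detuning (Theorem \ref{thm:conv}). This holds at every chirality allowed in \cite{AWY}, and also inside the Bloch spectrum. We then determine exactly when the limit is double-negative (Theorem \ref{thm:dn}). The limit contains a local field term that is absent from \cite{AWY} and shifts the double-negative range. It is natural to ask for convergence at \emph{every} detuning in this range. We disprove this for identical symmetric particles on cubic lattices (Theorem \ref{thm:no}). We then show that another arrangement, still with one material and one shape, gives uniform convergence on a double-negative interval (Theorem \ref{thm:yes}).

In place of a stability estimate we use conservation of energy and analyticity in the permittivity. The latter is a classical tool for composites \cite{bergman,GP}. Our treatment of lattice sums is close to \cite{CDN}, and local field corrections for chiral mixtures are familiar in the engineering literature \cite{SL}. The topological charge behind Theorem \ref{thm:no} is the one found for acoustic phonons in \cite{PHCY}. The construction for Theorem \ref{thm:yes} borrows from the sphere assemblages of Hashin and Shtrikman \cite{HS} and from T-coercivity \cite{BCC}.

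Section \ref{sec:pre} sets up the scattering problem, and Section \ref{sec:dip} reduces it to a system of dipoles. Section \ref{sec:emt} contains the effective medium theory. Section \ref{sec:spur} deals with pointwise and uniform convergence. Appendix \ref{app:ball} gives the formulas for balls, and Appendix \ref{app:gap} constructs the stable arrangement.

\section{Waves in a chiral background}\label{sec:pre}

Inner products are linear in the first argument. For an operator $L$ we put $\Re L=(L+L^*)/2$ and $\Im L=(L-L^*)/2i$. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$. A \emph{regular domain} is a bounded connected open subset of $\R^3$ with smooth boundary and connected exterior.

\subsection{Constitutive matrices}

We use Maxwell's equations $\nabla\times E=i\omega\mathbf B$, $\nabla\times H=-i\omega\mathbf D$ with the Drude--Born--Fedorov relations
$$\mathbf D=\epsilon(E+\beta\nabla\times E),\qquad \mathbf B=\mu(H+\beta\nabla\times H).$$
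The background has positive parameters $\epsilon_m,\mu_m,\beta_m$, and the particles have parameters $\epsilon_c,\mu_m,0$. Put
$$k=\omega\sqrt{\epsilon_m\mu_m},\qquad b=k\beta_m,\qquad w=\epsilon_m/\epsilon_c .$$
As in \cite{AWY}, we assume $0<b<1$. The field $U=(\sqrt{\epsilon_m}E,\sqrt{\mu_m}H)$ takes values in $\C^2\otimes\C^3$ and solves
\begin{equation}\label{maxwell}
J\nabla\times U=kAU,\qquad J=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad
A^{-1}=\begin{pmatrix}\epsilon_m/\epsilon&0\\0&\mu_m/\mu\end{pmatrix}-k\beta J .
\end{equation}
Here $2\times2$ matrices act on the first factor and differential operators on the second. In the background $A_m^{-1}=R:=I-bJ$. In the particles $A_c^{-1}=\operatorname{diag}(w,1)$, and passivity means $\Im w\le0$.

\subsection{Lippmann--Schwinger equation and far-field operator}

Let $J_\pm=(I\pm J)/2$, $\gamma_\pm=k/(1\mp b)$ and $g^\gamma(x)=e^{i\gamma|x|}/(4\pi|x|)$. We have
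$$(\pm\nabla\times{}-\gamma)(\nabla\nabla\cdot{}\pm\gamma\nabla\times{}+\gamma^2)=-\gamma(\Delta+\gamma^2).$$
Hence, for compactly supported $P\in L^2$, the outgoing solution of $J\nabla\times U-kA_mU=kP$ is
$$
\cG P=\sum_\pm(1\mp b)J_\pm(\nabla\nabla\cdot{}\pm\gamma_\pm\nabla\times{}+\gamma_\pm^2)(g^{\gamma_\pm}*P).
$$
Scattering by a body $D$ with matrix $A$ is thus equivalent to
\begin{equation}\label{LS}
U=U^{in}+\cG P,\qquad P=1_D(A-A_m)U .
\end{equation}

Let $\Pi$ be the orthogonal projection of $L^2(\R^3)^3$ onto gradients. Its symbol is $\hat\Pi(\xi)=\xi\xi^T/|\xi|^2$, and its kernel away from the origin is $\Gamma=-\nabla\nabla g^0$. Then $\cG=-R\,\Pi+\cK$. On bounded sets, the kernels $G$ of $\cG$ and $K$ of $\cK$ satisfy
\begin{equation}\label{kernel}
|K(x)|\le C|x|^{-2},\qquad |\nabla G(x)|\le C|x|^{-4}\qquad(x\ne0).
\end{equation}
In particular, $\cK$ is compact on $L^2$ of a bounded set.

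Let $\mathcal Y$ be the space of square integrable pairs $\phi=(\phi_+,\phi_-)$ on $\mathbb S^2$ with $J\phi_\pm=\pm\phi_\pm$ and $\pm i\,d\times\phi_\pm(d)=\phi_\pm(d)$. Superpositions of circularly polarized plane waves are given by
$$\cH\phi(x)=\sum_\pm\frac{\gamma_\pm\sqrt k}{\sqrt8\,\pi}\int_{\mathbb S^2}e^{i\gamma_\pm d\cdot x}\phi_\pm(d)\,ds(d).$$
Up to constant factors, $\cH^*P$ is the far-field pattern of $\cG P$. The identity $\Im g^\gamma(x)=\frac{\gamma}{16\pi^2}\int_{\mathbb S^2}e^{i\gamma d\cdot x}ds(d)$ gives
\begin{equation}\label{imG}
\Im\cG=\cH\cH^* .
\end{equation}

\begin{lemma}\label{lem:uniq}
Let $D$ be a smooth bounded open set with connected exterior, and let $A$ be constant and invertible with $\Im A\ge0$. If $U^{in}=0$, then \eqref{LS} has only the trivial solution.
\end{lemma}

\begin{proof}
By \eqref{imG}, $\|\cH^*P\|^2=\Im\langle U,P\rangle=-\langle(\Im A)U,U\rangle_{L^2(D)}\le0$. So the far field vanishes. By Rellich's lemma \cite{CK} and analyticity, $U=0$ outside $D$. Therefore $J\nabla\times U=kAU$ holds in all of $\R^3$ with the constant matrix $A$. The determinant of the symbol of this system is a polynomial which is nonzero at $\xi=0$. Taking Fourier transforms gives $U=0$.
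\end{proof}

The \emph{far-field operator} $F$ sends $\phi$ to $\cH^*P$, where $P$ solves \eqref{LS} with $U^{in}=\cH\phi$. Up to constant factors its kernel is the scattering amplitude. So $\|F\|_{\HS}$ is equivalent to the $L^2$ norm of the amplitude over all incident and observed directions.

Every far-field operator below has the form $F=\cH^*L^{-1}\cH$, where $\Im L=-\cH\cH^*-\mathcal D$ and $\mathcal D\ge0$ is the absorption. Taking the imaginary part of $\langle LP,P\rangle$ for $P=L^{-1}\cH\phi$ yields
\begin{equation}\label{optical}
\Im\langle F\phi,\phi\rangle=\|F\phi\|^2+\langle\mathcal DP,P\rangle .
\end{equation}
Thus $S=I+2iF$ is a contraction. If $\mathcal D=0$ it is an isometry, and it is then unitary because $F$ is compact. In particular $\|F\|\le1$, and two such operators $F$ are at distance at most $1$ in operator norm.

\section{Reduction to a system of resonant dipoles}\label{sec:dip}

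\subsection{Resonance of one particle}

Let $B$ be a regular domain and $\Pi_B=1_B\Pi1_B$. We recall its spectral decomposition \cite{FP}. It equals $1$ on $\nabla H_0^1(B)$ and $0$ on divergence-free fields with zero normal trace. The orthogonal complement of these two spaces consists of gradients of harmonic functions. There $\Pi_B$ has a basis of eigenfunctions with eigenvalues $\frac12-\lambda_n\in(0,1)$, where $\lambda_n\to0$ are the Neumann--Poincar\'e eigenvalues.

We fix an eigenvalue $t\in(0,1)\setminus\{\frac12\}$ whose eigenspace $\cE$ contains a field of nonzero mean. Such a $t$ exists for every shape. Indeed, constant fields are harmonic gradients, and $\sum_l\langle\Pi_Be_l,e_l\rangle=|B|$ for the standard basis $e_1,e_2,e_3$. So some eigenvalue $t\le\frac13$ has this property.

The inverse contrast $W(w)=(A_c-A_m)^{-1}=R(R-A_c^{-1})^{-1}R-R$ is affine in $w$ and Hermitian for real $w$. Direct computation gives
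\begin{equation}\label{det}
W'(w)=cc^*,\quad c=\begin{pmatrix}-i\\1/b\end{pmatrix},\qquad
\det(W+sR)=-\frac{1-b^2}{b^2}\big[(1-s)w+s(1-b^2s)\big].
\end{equation}
Set
\begin{equation}\label{defp}
w_*=-\frac{t(1-b^2t)}{1-t},\qquad q=1-2b^2t+b^2t^2>0,\qquad p=\frac1{\sqrt q}\begin{pmatrix}1\\-ibt\end{pmatrix}.
\end{equation}
The value $\epsilon_m/w_*$ is the resonant permittivity found in \cite{AWY}. One checks that $p$ spans the kernel of $W(w_*)+tR$, that $p^*Rp=1$, and that $|c^*p|^2=(1-t)^2/q$. For $w=w_*$, the bracket in \eqref{det} is a concave quadratic in $s$, negative at $0$ and positive at $1$. So $t$ is its only root in $[0,1]$. Consequently $0$ is an isolated eigenvalue of $W(w_*)+R\Pi_B$, with eigenspace $p\otimes\cE$.

\subsection{Periodic clouds}

Let $\Omega$ be a regular domain, and let $\Lambda$ be a lattice with a cell $Y$ of volume one. Fix points $y_1,\dots,y_m$, distinct modulo $\Lambda$, and rotated and dilated copies $B_1,\dots,B_m$ of $B$. Their eigenspaces for the eigenvalue $t$ are denoted by $\cE_a$. The period $h$ runs through a sequence tending to zero.

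\begin{asump}\label{as:cloud}
The cloud $D_h$ is a union of particles $z_j+\delta B_{a(j)}$ with $z_j\in h(y_{a(j)}+\Lambda)$. A site at distance more than $C_0h$ from $\partial\Omega$ is occupied if and only if it lies in $\Omega$; the other sites may be occupied or not. Moreover $f:=(\delta/h)^3\to0$, and one of the following holds:
\begin{itemize}
\item[(a)] $\delta=o(f)$;
\item[(b)] the $B_a$ are rotated copies of $B$, and the rotations preserving $B$ act irreducibly on the complex space $\cE$.
\end{itemize}
\end{asump}

The scaling of \cite{AWY} is $\delta\sim h^{1+\alpha}$ with $\alpha>0$. Case (a) covers every shape for $\alpha<\frac12$. Case (b) covers every $\alpha$, and includes every simple eigenvalue and the dipole resonance of a ball.

Equation \eqref{LS} for the cloud reads $L_hP=U^{in}$, with $L_h=W(w)-\cG$ on $L^2(D_h)$. We identify $L^2(z_j+\delta B_a)$ with $L^2(B_a)$ by a unitary dilation. The diagonal blocks of $L_h$ become $W(w)+R\Pi_{B_a}-\cK_\delta$, where $\|\cK_\delta\|=O(\delta)$ by \eqref{kernel} and $\|\Im\cK_\delta\|=O(\delta^3)$ by \eqref{imG}. The other blocks are compact. So $L_h$ is Fredholm of index zero if $W+sR$ is invertible for $s=0,\frac12,1$. By \eqref{det} and Lemma \ref{lem:uniq},
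\begin{equation}\label{wellposed}
L_h\ \text{is invertible whenever }\Im w\le0\text{ and }w\notin\{0,\ b^2/2-1\}.
\end{equation}

\begin{lemma}\label{lem:shift}
There are real numbers $w_\delta=w_*+O(\delta)$ and self-adjoint operators $L_a^0=W(w_*)+R\Pi_{B_a}+O(\delta)$ such that $\dim\ker L^0_a=\dim\cE$ and
$$W(w_\delta)+R\Pi_{B_a}-\cK_\delta=L_a^0+o(f).$$
\end{lemma}

\begin{proof}
In case (a), take $w_\delta=w_*$ and $L_a^0=W(w_*)+R\Pi_{B_a}$. In case (b), consider $W(w)+R\Pi_B-\Re\cK_\delta$ for real $w$ near $w_*$. It commutes with the rotations preserving $B$. Its spectral subspace near $0$ is close to $p\otimes\cE$, so it carries the same irreducible representation. By Schur's lemma it is an eigenspace. The eigenvalue is continuous in $w$ and equals $(w-w_*)|c^*p|^2/|p|^2+O(\delta+|w-w_*|^2)$. It therefore vanishes at some $w_\delta=w_*+O(\delta)$. Let the $L_a^0$ be the rotated copies of the operator at $w_\delta$. The remainder is $O(\delta^3)=o(f)$.
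\end{proof}

From now on we parametrize the permittivity by the \emph{detuning} $\zeta$:
\begin{equation}\label{detuning}
\frac{\epsilon_m}{\epsilon_c}=w_\delta-\frac{q}{(1-t)^2}\,f\,\zeta,\qquad\Im\zeta\ge0 .
\end{equation}
Real values $\zeta=\tau$ describe lossless particles. We write $L_h(\zeta)$ and $F_h(\zeta)=\cH^*L_h(\zeta)^{-1}\cH$.

\subsection{The dipole system and its limit}

Define $M_a:\cE_a\to\C^3$ by $M_aX=\int_{B_a}X$, and put $M=(M_1,\dots,M_m)$. On $\bigoplus_j\cE_{a(j)}$ consider the matrix $T_h=T_h^0-K_h$, with zero diagonal blocks and
$$(T_h^0)_{ij}=h^3M_{a(i)}^*\Gamma(z_i-z_j)M_{a(j)},\qquad (K_h)_{ij}=h^3M_{a(i)}^*\,p^*K(z_i-z_j)p\,M_{a(j)} .$$
Fix a ball $\Omega'\supset\overline\Omega$ and let $\mathcal X=L^2(\Omega';\cE_1\oplus\dots\oplus\cE_m)$. We identify $(X_j)$ with a step function in $\mathcal X$: if $z_j=h(y_a+y)$, its $a$-th component is $h^{-3/2}X_j$ on $h(y+Y)$, and it is zero for unoccupied sites. This is an isometry. The projection $E_h$ onto its range tends strongly to $1_\Omega$. We extend $T_h^0$ and $K_h$ by zero to $\mathcal X$.

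Choose balls $\cB_a$ centered at $y_a$ such that all the translates $\cB_a+y$, $y\in\Lambda$, are disjoint. Let $\rho_a$ be the normalized indicator function of $\cB_a-y_a$, and let $\rho_{aa'}=\rho_a*\rho_{a'}$. With $\Lambda^*$ the dual lattice, define the Hermitian \emph{local field matrix} $N$ by
\begin{equation}\label{defN}
N_{aa'}=M_a^*\Big[\sum_{\xi\in\Lambda^*\setminus\{0\}}\hat\rho_{aa'}(\xi)\hat\Pi(\xi)e^{i\xi\cdot(y_a-y_{a'})}-\frac{\delta_{aa'}}{3|\cB_a|}I\Big]M_{a'} .
\end{equation}
The series converges absolutely because $\hat\rho_{aa'}(\xi)=O(|\xi|^{-4})$. Finally, put
$$\mathcal Q=-1_\Omega\,p^*\cG p\,1_\Omega=\Pi_\Omega-1_\Omega\,p^*\cK p\,1_\Omega,\qquad T=1_\Omega N+M^*\mathcal QM .$$

\begin{lemma}\label{lem:lattice}
The operators $T_h^0$ are self-adjoint, uniformly bounded, and converge strongly to $1_\Omega N+M^*\Pi_\Omega M$. The operators $K_h$ converge in norm to the compact operator $1_\Omega M^*p^*\cK pM1_\Omega$.
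\end{lemma}

\begin{proof}
By Newton's theorem, the continuous matrix function $\Pi\rho_{aa'}$ equals $\Gamma$ at the nonzero points of $y_a-y_{a'}+\Lambda$. By radial symmetry, $(\Pi\rho_{aa})(0)=I/(3|\cB_a|)$. Since $\Gamma$ is homogeneous of degree $-3$, $T_h^0$ is a finite section of a lattice convolution which does not depend on $h$. By Poisson summation, its symbol is
\begin{equation}\label{symbol}
\hat T_{aa'}(\theta)=M_a^*\Big[\sum_{\xi\in\theta+\Lambda^*}\hat\rho_{aa'}(\xi)\hat\Pi(\xi)e^{i\xi\cdot(y_a-y_{a'})}-\frac{\delta_{aa'}}{3|\cB_a|}I\Big]M_{a'} .
\end{equation}
This symbol is bounded, and $\hat T(h\xi)\to N+M^*\hat\Pi(\xi)M$ for $\xi\ne0$. In particular $N$ does not depend on the balls $\cB_a$. The operator $T_h^0$ is the compression by $E_h$ of the Fourier multiplier $\hat T(h\xi)$. Dominated convergence proves the first assertion.

By \eqref{kernel}, the integral kernel of $K_h$ is bounded by $C|x-x'|^{-2}$. It converges almost everywhere to the kernel of the claimed limit. The part with $|x-x'|<r$ has norm $O(r)$ by Schur's test, and the rest converges in Hilbert--Schmidt norm.
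\end{proof}

Let $\mathcal N_h=\bigoplus_j\ker L^0_{a(j)}$, and let $\Phi X$ be the orthogonal projection of $(p\otimes X_j)_j$ onto $\mathcal N_h$. By Lemma \ref{lem:shift}, $\Phi$ is an isomorphism onto $\mathcal N_h$, and $\Phi X=p\otimes X+o(\|X\|)$. The restriction $L_h^\perp$ of $\bigoplus_jL^0_{a(j)}$ to $\mathcal N_h^\perp$ has a uniformly bounded inverse. Define the isomorphism
$$\cZ_h(X,X')=f^{-1/2}\Phi X+X',\qquad X'\in\mathcal N_h^\perp .$$
For a continuous field $V$ on $\R^3$, write $V^0=1_\Omega M^*p^*V$. Put $\cH_0\phi=(\cH\phi)^0$, so that $\Im T=-\cH_0\cH_0^*$.

\begin{prop}\label{prop:dipole}
In operator norm, uniformly for bounded $\zeta$,
\begin{equation}\label{reduction}
\cZ_h^*L_h(\zeta)\cZ_h=(T_h-\zeta)\oplus L_h^\perp+o(1).
\end{equation}
Moreover $\cZ_h^*V=(V^0,0)+o(1)$, and $\cZ_h^*\cH=(\cH_0,0)+o(1)$ in Hilbert--Schmidt norm.
\end{prop}

\begin{proof}
For $i\ne j$, the block $(i,j)$ of $\cG$ has kernel
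$$\delta^3G(z_i-z_j+\delta(x-x'))=fh^3G(z_i-z_j)+O(\delta^4|z_i-z_j|^{-4}).$$
By Schur's test, the remainders form an operator of norm $O(\delta^4h^{-4})=o(f)$. The matrix $\mathsf G_h=(h^3G(z_i-z_j))_{i\ne j}$ is uniformly bounded, by the proof of Lemma \ref{lem:lattice}. Let $\mathcal I$ denote integration over each reference particle. By Lemma \ref{lem:shift},
$$L_h(\zeta)=\bigoplus_jL^0_{a(j)}-f\Big(\zeta\,\frac{cc^*}{|c^*p|^2}+\mathcal I^*\mathsf G_h\mathcal I\Big)+o(f).$$
The first term annihilates the range of $\Phi$. Since $-p^*Gp=\Gamma-p^*Kp$, the upper left block of $\cZ_h^*L_h\cZ_h$ is $T_h-\zeta+o(1)$. The mixed blocks are $O(f^{1/2})$, and the last block is $L_h^\perp+O(f)$.

The first component of $\cZ_h^*V$ has entries $h^{3/2}(M_{a(j)}^*p^*V(z_j)+o(1))$, and the second has norm $O(f^{1/2})$. This gives the limit of $\cZ_h^*V$. The convergence is uniform over plane waves of unit amplitude, which proves the last claim.
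\end{proof}

\section{Effective medium theory for lossless particles}\label{sec:emt}

\subsection{The homogenized equation}

Define the susceptibility $\chi(\zeta)=M(N-\zeta)^{-1}M^*$.

\begin{asump}\label{as:iso}
The arrangement is isotropic: $\chi(\zeta)$ is a multiple of the identity.
\end{asump}

This holds whenever the rotations of the cube preserve $\Lambda$ and permute the particles of the infinite periodic arrangement, since $\chi$ then commutes with these rotations. For any shape $B$, it suffices to put $24$ rotated copies on the orbit of a generic point modulo $\Z^3$.

We regard $\chi$ as a scalar and set
\begin{equation}\label{Aeff}
\sigma(\zeta)=1+\chi(\zeta)=1+\sum_l\frac{\alpha_l}{\tau_l-\zeta},\qquad A_\eff(\zeta)=A_m+\chi(\zeta)\,pp^* .
\end{equation}
By the spectral theorem the $\tau_l$ are real and $\alpha_l>0$. The sum is nonempty because $M\ne0$. Let $\Sigma\subset\R$ be the finite set consisting of $0$, the eigenvalues of $N$, and the points where $\sigma\in\{0,-1\}$. Denote by $F(\zeta)$ the far-field operator of the body $\Omega$ filled with $A_\eff(\zeta)$.

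\begin{lemma}\label{lem:hom}
Let $\Im\zeta\ge0$ and $\zeta\notin\Sigma$. The effective scattering problem is well posed, $T-\zeta$ is invertible, and $F(\zeta)=\cH_0^*(T-\zeta)^{-1}\cH_0$.

Suppose also that $\zeta_h\to\zeta$, $\Im\zeta_h\ge0$, and that $(T_h-\zeta_h)^{-1}$ is uniformly bounded for small $h$. Then $F_h(\zeta_h)\to F(\zeta)$ in trace norm, and for all continuous fields $V_1,V_2$,
$$\langle L_h(\zeta_h)^{-1}V_1,V_2\rangle\to\langle(T-\zeta)^{-1}V_1^0,V_2^0\rangle .$$
The boundedness hypothesis always holds when $\Im\zeta>0$.
\end{lemma}

\begin{proof}
For $A=A_\eff$, equation \eqref{LS} means that $P=p\otimes P_0$ and $(I+\chi\mathcal Q)P_0=\chi p^*U^{in}$ in $\Omega$. The essential spectrum of $\Pi_\Omega$ is $\{0,\frac12,1\}$. So $I+\chi\mathcal Q$ is Fredholm of index zero when $\sigma\ne0,-1$. It is injective by Lemma \ref{lem:uniq}, since $\det A_\eff=\sigma\det A_m\ne0$.

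We use the fact that $I+\mathsf A\mathsf B$ is invertible if and only if $I+\mathsf B\mathsf A$ is. On $\Omega$ we have $T-\zeta=(N-\zeta)(I+(N-\zeta)^{-1}M^*\mathcal QM)$, so $T-\zeta$ is invertible. If $(T-\zeta)X=(U^{in})^0$, then $P=p\otimes MX$ solves \eqref{LS}. This gives the formula for $F$.

By Lemma \ref{lem:lattice}, $T_h\to T$ strongly. Uniformly bounded inverses therefore converge strongly. Now insert \eqref{reduction} in $L_h^{-1}=\cZ_h(\cZ_h^*L_h\cZ_h)^{-1}\cZ_h^*$. The convergence of $F_h$ is in trace norm because both outer factors converge in Hilbert--Schmidt norm. Finally, $\Im T_h=\Im T+o(1)\le o(1)$, which gives the bound when $\Im\zeta>0$.
\end{proof}

\subsection{Convergence without absorption}

Let $U_h(\zeta)$ and $U(\zeta)$ be the total fields of the cloud and of the effective medium.

\begin{theorem}[Lossless homogenization]\label{thm:conv}
Suppose that Assumptions \ref{as:cloud} and \ref{as:iso} hold. Let $\eta_h\ge0$ tend to zero; the choice $\eta_h=0$ is allowed. Then
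\begin{equation}\label{main}
\lim_{h\to0}\int_\R\|F_h(\tau+i\eta_h)-F(\tau)\|_{\HS}^2\,\frac{d\tau}{1+\tau^2}=0 .
\end{equation}
Moreover, for every incident plane wave and every $\varphi\in C_c^\infty(\R^3;\C^2\otimes\C^3)$,
$$\langle U_h(\tau+i\eta_h)-U(\tau),\varphi\rangle\to0\quad\text{in measure on bounded intervals of }\tau .$$
\end{theorem}

\begin{proof}
By \eqref{wellposed}, Lemma \ref{lem:hom} and \eqref{optical}, the functions $F_h$ and $F$ are analytic and bounded by $1$ in the upper half-plane. Each is continuous up to the real axis except at finitely many points. Their matrix elements are therefore the Poisson integrals of their boundary values.

Let $d\mathbb P=d\tau/(\pi(1+\tau^2))$ be the Poisson measure of the point $i$. Sum \eqref{optical} over an orthonormal basis of $\mathcal Y$ and integrate. With Lemma \ref{lem:hom}, this gives
\begin{equation}\label{norms}
\int\|F_h(\tau+i\eta_h)\|_{\HS}^2\,d\mathbb P\le\Im\operatorname{tr}F_h(i+i\eta_h)\longrightarrow\Im\operatorname{tr}F(i)=\int\|F(\tau)\|_{\HS}^2\,d\mathbb P .
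\end{equation}
The last equality holds because the effective medium does not absorb at real $\tau$.

Thus $F_h(\cdot+i\eta_h)$ is bounded in the Hilbert space $L^2(d\mathbb P;\HS)$. Consider any weak limit point. Since $F_h(\zeta+i\eta_h)\to F(\zeta)$ for $\Im\zeta>0$, its matrix elements have the same Poisson integrals as those of $F$. Hence it equals $F$. Weak convergence together with \eqref{norms} implies strong convergence, which is \eqref{main}.

For the fields, we have $\langle U_h-U^{in},\varphi\rangle=\langle L_h^{-1}V_1,V_2\rangle$ with the smooth fields $V_1=U^{in}$ and $V_2=\cG^*\varphi$. Likewise $\langle U-U^{in},\varphi\rangle=\langle(T-\zeta)^{-1}V_1^0,V_2^0\rangle$. Regard $V=(V_1,V_2)$ as an operator on $\C^2$, and set
$$n_h=V^*L_h^{-1}V,\qquad n=(V^0)^*(T-\zeta)^{-1}V^0 .$$
These matrices have nonnegative imaginary part, so $I-in_h$ and $I-in$ are invertible. Hence $L_h-iVV^*$ and $T-iV^0(V^0)^*-\zeta$ are invertible wherever $L_h$ and $T-\zeta$ are.

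We now repeat the argument with these two operators, replacing $\cH$ by $(\cH,V)$ and $\cH_0$ by $(\cH_0,V^0)$. Identity \eqref{optical} still applies, and the convergence for $\Im\zeta>0$ follows from Proposition \ref{prop:dipole} as before. The $2\times2$ corner of the enlarged far-field operator is $\tilde n_h=n_h(I-in_h)^{-1}$. So $\tilde n_h\to\tilde n=n(I-in)^{-1}$ in $L^2(d\mathbb P)$. Since $I+i\tilde n=(I-in)^{-1}$ is invertible almost everywhere, $n_h=\tilde n_h(I+i\tilde n_h)^{-1}$ tends to $n$ in measure.
\end{proof}

\subsection{The double-negative window}

Since $p^*Rp=1$, we have $A_\eff^{-1}=R-(1-1/\sigma)Rpp^*R$, where $\sqrt q\,Rp=(1-b^2t,\ ib(1-t))^T$. Comparison with \eqref{maxwell} shows that the limit is a Drude--Born--Fedorov medium with
\begin{equation}\label{params}
\begin{gathered}
\frac{\epsilon_m}{\epsilon_\eff}=\frac1q\Big(b^2t^2(1-b^2)+\frac{(1-b^2t)^2}{\sigma}\Big),\qquad
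\frac{\mu_m}{\mu_\eff}=\frac1q\Big(1-b^2+\frac{b^2(1-t)^2}{\sigma}\Big),\\
\frac{\beta_\eff}{\beta_m}=\frac1q\Big(t(1-b^2)+\frac{(1-t)(1-b^2t)}{\sigma}\Big).
\end{gathered}
\end{equation}

\begin{theorem}[Exact double-negative range]\label{thm:dn}
Suppose that Assumptions \ref{as:cloud} and \ref{as:iso} hold. For real $\tau$, the parameters $\epsilon_\eff$ and $\mu_\eff$ are both negative if and only if
\begin{equation}\label{window}
-\sigma_0<\sigma(\tau)<0,\qquad \sigma_0:=\frac{b^2(1-t)^2}{1-b^2}.
\end{equation}
These $\tau$ form one nonempty open interval for each pole of $\sigma$. For every $\sigma_*\in(-\sigma_0,0)\setminus\{-1\}$ there are real detunings $\tau_h$ such that $F_h(\tau_h)$ converges, in Hilbert--Schmidt norm, to the far-field operator of the double-negative medium \eqref{params} with $\sigma=\sigma_*$.
\end{theorem}

\begin{proof}
By \eqref{params}, $\mu_\eff<0$ is equivalent to \eqref{window}. Similarly, $\epsilon_\eff<0$ is equivalent to
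$$-\frac{(1-b^2t)^2}{b^2t^2(1-b^2)}<\sigma<0 .$$
This second interval contains the first, because $1-b^2t-b^2t(1-t)=q>0$.

By \eqref{Aeff}, to the right of each pole $\sigma$ increases from $-\infty$ to $+\infty$, or to $1$ after the last pole. To the left of the first pole it is positive. This gives the intervals, and a point $\tau_*$ with $\sigma(\tau_*)=\sigma_*$. The operator $F=\chi\cH^*p(I+\chi\mathcal Q)^{-1}p^*\cH$ is continuous at $\tau_*$ in Hilbert--Schmidt norm. By \eqref{main} and Chebyshev's inequality, there are $\tau_h\to\tau_*$ with $\|F_h(\tau_h)-F(\tau_h)\|_{\HS}\to0$.
\end{proof}

\begin{rmk}
The effective matrix of \cite{AWY} has the form \eqref{Aeff}, with the tuning parameter $s$ given by $\sigma=1-s(1+\sigma_0)$. Thus the condition that $s$ be close to one can be replaced by the sharp condition $(1+\sigma_0)^{-1}<s<1$. However, replacing the lattice sums by the integral operator $\cG$, as is done there, amounts to setting $N=0$. This changes the relation between $\sigma$ and $\epsilon_c$ at leading order; see Appendix \ref{app:ball}.
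\end{rmk}

\section{Spurious resonances and their removal}\label{sec:spur}

\subsection{Identical particles on a cubic lattice}

In this subsection $m=1$, and $\Lambda$ is the simple, body-centered or face-centered cubic lattice. We assume, as in \cite{AWY}, that the particle is symmetric in the sense that $MM^*$ is a multiple of the identity. After a dilation of $B$, $MM^*=I$.

The brackets in \eqref{defN} and \eqref{symbol} are now real symmetric $3\times3$ matrices, which we call $N'$ and $\hat\Gamma(\theta)$. By cubic symmetry $N'$ is scalar. By Poisson summation its trace is $\sum_{\xi\ne0}\hat\rho_{11}(\xi)-\rho_{11}(0)=-1$. Hence $N'=-I/3$, Assumption \ref{as:iso} holds, and
\begin{equation}\label{MG}
\sigma(\zeta)=1-\frac1{\zeta+1/3}.
\end{equation}
The double-negative window is $(1+\sigma_0)^{-1}-\frac13<\tau<\frac23$. It is contained in $I_0=(-\frac13,\frac23)$.

\begin{lemma}\label{lem:nogap}
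Every $\tau\in I_0$ is an eigenvalue of $\hat\Gamma(\theta)$ for some $\theta\notin\Lambda^*$.
\end{lemma}

\begin{proof}
The matrix $\hat\Gamma$ is $\Lambda^*$-periodic and continuous off $\Lambda^*$, and $\hat\Gamma(\theta)=\hat\Pi(\theta)-I/3+o(1)$ as $\theta\to0$. Suppose that $\tau$ is never an eigenvalue. Then exactly one eigenvalue exceeds $\tau$, first near $0$ and then everywhere by connectedness. Since $\R^3\setminus\Lambda^*$ is simply connected, this eigenvalue has a continuous real unit eigenvector $n(\theta)$. Near $0$ we have $n=\pm\theta/|\theta|+o(1)$, so $n$ has degree $\pm1$ on small spheres around $0$.

For $\xi\in\Lambda^*$ we have $n(\theta+\xi)=s(\xi)n(\theta)$, where $s:\Lambda^*\to\{\pm1\}$ is a homomorphism. We can choose a basis $\xi_1,\xi_2,\xi_3$ of $\Lambda^*$ with $s(\xi_1)=s(\xi_2)=1$. Indeed, if one basis vector has sign $-1$, call it $\xi_3$ and add it to the others when necessary. Then $n$ is well defined modulo $\Z\xi_1+\Z\xi_2$.

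Let $d_\pm$ be the degree of $n$ on the two-dimensional torus $\pm\xi_3/2+\R\xi_1+\R\xi_2$. Translation by $\xi_3$ gives $d_+=\pm d_-$, so $d_+-d_-$ is even. But exactly one singular point lies between the two tori, so $d_+-d_-=\pm1$. This is a contradiction.
\end{proof}

\begin{theorem}[Failure of pointwise convergence]\label{thm:no}
In the setting of this subsection, under Assumption \ref{as:cloud}, every nonempty open interval $I_1\subset I_0$ satisfies
$$\lim_{h\to0}\ \sup_{\tau\in I_1\setminus\Sigma}\|F_h(\tau)-F(\tau)\|=1 .$$
Moreover, $\limsup_{h\to0}\|F_h(\tau)-F(\tau)\|=1$ for all $\tau$ in a dense $G_\delta$ subset of $I_0$.
\end{theorem}

\begin{proof}
The norms are at most $1$ by \eqref{optical}. Fix $\tau_0\in I_1\setminus\Sigma$ and a small $\varepsilon>0$. The operator $S_0=I+2iF(\tau_0)$ is unitary and has countable spectrum. So there is $\vartheta\in(0,\varepsilon)$ such that $1$ is not in the spectrum of $\Theta=-e^{i\vartheta}S_0$. Then $\Xi=i(I+\Theta)(I-\Theta)^{-1}$ is bounded and self-adjoint, and $\Theta=(\Xi-i)(\Xi+i)^{-1}$.

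By Lemma \ref{lem:nogap}, $\tau_0$ belongs to the spectrum of the infinite lattice convolution with symbol $M^*\hat\Gamma M$. Choose a finitely supported unit approximate eigenvector with error less than $\varepsilon$, and translate it to a fixed interior point of $\Omega$. This gives unit vectors $X_h\rightharpoonup0$ in $\mathcal X$ with $\|(T_h^0-\tau_0)X_h\|<\varepsilon$. The Hermitian matrix
$$\widetilde T_h=\Re T_h+E_h\cH_0\,\Xi\,\cH_0^*E_h$$
differs from $T_h^0$ by operators which converge in norm to a compact operator. Hence, for small $h$, it has an eigenvalue within $2\varepsilon$ of $\tau_0$.

By Proposition \ref{prop:dipole}, the Schur complement of the second diagonal block of $\cZ_h^*(\Re L_h(\tau)+\cH\Xi\cH^*)\cZ_h$ is a Hermitian matrix $\widetilde T_h-\tau+o(1)$, continuous in $\tau$. One of its ordered eigenvalues changes sign on $[\tau_0-3\varepsilon,\tau_0+3\varepsilon]$. So there are $\tau_h$ in this interval and $P\ne0$ with $(\Re L_h(\tau_h)+\cH\Xi\cH^*)P=0$. By \eqref{imG} this says
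$$L_h(\tau_h)P=\cH\phi,\qquad\phi:=-(\Xi+i)\cH^*P .$$
By \eqref{wellposed}, $\phi\ne0$. Also $F_h(\tau_h)\phi=\cH^*P$, so
$$(I+2iF_h(\tau_h))\phi=-(\Xi-i)\cH^*P=\Theta\phi=-e^{i\vartheta}S_0\phi .$$
Therefore $\|F_h(\tau_h)-F(\tau_0)\|\ge|1+e^{i\vartheta}|/2\ge\cos(\varepsilon/2)$. Since $F$ is continuous at $\tau_0$ and $\varepsilon$ is arbitrary, the first assertion follows.

For small $h$, $F_h$ is continuous on $I_0$ by \eqref{wellposed}. So for large $l$ the set
$$\bigcup_{h<1/l}\{\tau\in I_0\setminus\Sigma:\ \|F_h(\tau)-F(\tau)\|>1-1/l\}$$
is open, and it is dense by the first assertion. Baire's theorem completes the proof.
\end{proof}

Since $\|\cdot\|\le\|\cdot\|_{\HS}$, the scattering amplitudes fail to converge in $L^2(\mathbb S^2\times\mathbb S^2)$ at these detunings. Thus \eqref{main} cannot be strengthened to convergence at every point of any subinterval of the double-negative window.

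\subsection{An arrangement with uniform convergence}

Lemma \ref{lem:nogap} uses the fact that there is one particle per cell. With several particles per cell a gap can be opened, and it can be kept free of spurious boundary modes. The following proposition is proved in Appendix \ref{app:gap}. We take balls and $t=\frac13$.

\begin{prop}\label{prop:gap}
There is $c_\Omega\in(0,1)$, depending only on $\Omega$, with the following property. For every $\sigma_*\in(-c_\Omega,0)$ there is an isotropic arrangement of balls, with sites as in Assumption \ref{as:cloud}, such that $\frac23\notin\Sigma$, $\sigma(\frac23)=\sigma_*$, and $(T_h^0-\frac23)^{-1}$ is uniformly bounded for small $h$.
\end{prop}

\begin{theorem}[Uniform double-negative limit]\label{thm:yes}
Let $0<b<1$ and $-\min(c_\Omega,\sigma_0)<\sigma_*<0$. Take the arrangement of Proposition \ref{prop:gap}, with $f\to0$ and $\delta=o(f)$. There is $r>0$ such that $\epsilon_\eff<0$ and $\mu_\eff<0$ for all real $\tau$ with $|\tau-\frac23|\le r$, and
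$$\sup_{|\zeta-2/3|\le r,\ \Im\zeta\ge0}\|F_h(\zeta)-F(\zeta)\|_{\HS}\to0 .$$
For each incident plane wave, $U_h(\zeta)\to U(\zeta)$ in the sense of distributions on $\R^3$, uniformly on the same set.
\end{theorem}

\begin{proof}
Choose $r$ so small that \eqref{window} holds on the interval, that the disc $|\zeta-\frac23|\le r$ misses $\Sigma$, and that $(T_h^0-\zeta)^{-1}$ is uniformly bounded on this disc. Let $\zeta_h\to\zeta$ in the closed upper half-disc. By Lemma \ref{lem:hom} and compactness of the half-disc, it suffices to bound $(T_h-\zeta_h)^{-1}$.

If there is no such bound, then along a subsequence there are unit vectors $X_h\rightharpoonup X$ with $(T_h-\zeta_h)X_h\to0$. Since $T_h^*\to T^*$ strongly, $(T-\zeta)X=0$, and so $X=0$. Lemma \ref{lem:lattice} then gives $K_hX_h\to0$. Hence $(T_h^0-\zeta_h)X_h\to0$, a contradiction.
\end{proof}

\section{Concluding remarks}

We have shown that lossless plasmonic particles in a chiral host produce a double-negative medium exactly in the range \eqref{window}. The convergence holds in mean square with respect to the detuning. It fails at generic detunings for the usual cubic lattices, and it is uniform for a suitably designed arrangement.

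Some questions remain. We have not obtained a rate in \eqref{main}. Theorem \ref{thm:yes} uses balls of several radii, and it reaches every value in \eqref{window} only for weak chirality, namely when $\sigma_0\le c_\Omega$. We do not know whether uniform convergence is possible with congruent particles, or throughout the window for strong chirality.

\appendix

\section{Explicit formulas for balls}\label{app:ball}

Let $B$ be a ball of volume one and $t=\frac13$. Then $\cE$ consists of the constant fields, $MM^*=I$, and Assumption \ref{as:cloud}(b) holds. We have
$$w_*=-\frac{3-b^2}{6},\qquad \frac q{(1-t)^2}=\frac{9-5b^2}4,\qquad\sigma_0=\frac{4b^2}{9(1-b^2)} .$$
On a cubic lattice $f$ is the volume fraction. By \eqref{detuning}, \eqref{window} and \eqref{MG}, the limit is double-negative exactly when
$$\frac{9-11b^2}{6}<\frac1f\Big(w_\delta-\frac{\epsilon_m}{\epsilon_c}\Big)<\frac{9-5b^2}{6}.$$
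The window in $\epsilon_m/\epsilon_c$ thus has width $b^2f$. Setting $N=0$ would give $\sigma=1-1/\tau$ and the window $(1+\sigma_0)^{-1}<\tau<1$. This is disjoint from the true window whenever $\sigma_0\le\frac12$, that is, whenever $b^2\le9/17$.

\section{Construction of the stable arrangement}\label{app:gap}

We prove Proposition \ref{prop:gap}. The idea is to form a cubic network of negative resistors and to insulate it with a filler of almost zero conductivity. We take $\Lambda=\Z^3$ and measure lengths in units of $h$.

\subsection{From dipoles to a quadratic form}

Each site is the center of an auxiliary ball $\cB_j$, and these balls are disjoint. Its particle has a reference ball $B_j$, so that $\cE_j\simeq\C^3$ and $M_j=|B_j|^{1/2}I$. Define an isometry $\iota$ and two diagonal matrices by
$$\iota X=\sum_j|\cB_j|^{-1/2}X_j1_{\cB_j},\qquad \mathsf m_j=\frac{|B_j|}{|\cB_j|},\qquad \mathsf t_j=\frac13+\frac2{3\mathsf m_j}.$$
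Any value $\mathsf t_j>\frac13$ can be obtained by choosing $|B_j|$. Newton's theorem and \eqref{defN} give
\begin{equation}\label{galerkin}
T_h^0-\tfrac23=-\mathsf m^{1/2}(\mathsf t-\iota^*\Pi\iota)\mathsf m^{1/2},\qquad
N-\tfrac23=-\mathsf m^{1/2}(\mathsf t-\iota^*\Pi_\#\iota)\mathsf m^{1/2}.
\end{equation}
The first identity holds on the occupied sites. The second holds on the torus $\R^3/\Z^3$, where $\Pi_\#$ projects onto gradients of periodic functions. We call these the finite case and the periodic case. In the periodic case, integrals and sums are taken over one cell.

Let $\cV$ be the range of $\Pi$ or $\Pi_\#$. We write its elements as functions $u$ modulo constants, with norm $\|\nabla u\|$. Let $\nabla_ju$ be the mean of $\nabla u$ on $\cB_j$. The Hermitian form
$$\fa(u)=\int|\nabla u|^2-\sum_j\mathsf t_j^{-1}|\cB_j|\,|\nabla_ju|^2$$
is represented on $\cV$ by $I-\Pi\iota\mathsf t^{-1}\iota^*$, with $\Pi_\#$ in the periodic case. Since $(I-\mathsf B\mathsf A)^{-1}=I+\mathsf B(I-\mathsf A\mathsf B)^{-1}\mathsf A$, a bound on the inverse of this operator gives a bound on the inverse of the corresponding matrix in \eqref{galerkin}.

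\subsection{Geometry}

Let $\ell>0$ be small. Around the midpoint $m_e$ of each edge $e$ of $\Z^3$, take the \emph{edge ball} $\cB_e$ of radius $\frac14$. Around each vertex $v$, take the \emph{node} $O_v$, a ball of radius $\frac14$. Each edge ball touches two nodes. Around each contact point, take the ball of radius $\ell$, called a \emph{neck}. Nodes and necks carry no particles.

Let $\mathcal F$ be the complement of the closures of all these balls. We pack $\mathcal F$ with disjoint \emph{filler balls} of radius less than $\frac1{40}$. There are finitely many in each unit cube of $\Z^3$, and none crosses a face. By Vitali's covering theorem, their radii and the uncovered volume per cube can be made as small as we wish. We pack one fundamental domain of the symmetry group of $\Z^3$ and take its images, so the arrangement is isotropic.

The edge balls and filler balls are the auxiliary balls $\cB_j$. For small $\eta,\kappa>0$, we choose $\mathsf t_j^{-1}=1-\eta$ on filler balls and $\mathsf t_e^{-1}=1-\eta+\kappa$ on edge balls. Then $\fa=\fa_0-\kappa\fb$, where
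\begin{gather*}
\fa_0(u)=\int_{(\bigcup_j\cB_j)^c}|\nabla u|^2+\sum_j\Big(\int_{\cB_j}|\nabla u-\nabla_ju|^2+\eta|\cB_j|\,|\nabla_ju|^2\Big)\ge\eta\|\nabla u\|^2,\\
\fb(u)=\sum_e|\cB_e|\,|\nabla_eu|^2 .
\end{gather*}
In the finite case, put $\mathsf V=\{v\in\Z^3:hv\in\Omega\}$ and keep the balls contained in $\bigcup_{v\in\mathsf V}(v+[-\frac78,\frac78]^3)$. An edge ball is kept exactly when its edge has an endpoint in $\mathsf V$.

Let $\varphi$ be the continuous function on $\R$ equal to $1$ on $[-\frac14,\frac14]$, to $0$ outside $[-\frac34,\frac34]$, and affine on the two remaining intervals. For a vertex $v$, an edge $e$, and each of the two coordinate directions $l$ transverse to $e$, set
$$\psi_v(x)=\prod_{i=1}^3\varphi(x_i-v_i),\qquad\psi_{e,l}(x)=(x-m_e)_l\,\big(1-\ell^{-2}\operatorname{dist}(x,\cB_e)\big)_+ .$$
The $\psi_v$ form a partition of unity. Any combination $\psi=\sum c_v\psi_v+\sum d_{e,l}\psi_{e,l}$ is affine on each edge ball. For $e=[v,v']$, the components of $\nabla_e\psi$ are $2(c_{v'}-c_v)$ along $e$ and $d_{e,l}$ across $e$.

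In the finite case, let $\cV_0$ be spanned by the $\psi_v$ with $v\in\mathsf V$ and by the $\psi_{e,l}$ of the kept edges. In the periodic case, let it be spanned by the six periodized $\psi_{e,l}$. The form $\fb$ is positive definite on $\cV_0$. Hence $\cV=\cV_0\oplus\cV_1$, where $\cV_1$ is the $\fb$-orthogonal complement of $\cV_0$.

\subsection{Two inequalities}

\begin{lemma}\label{lem:two}
There are constants $C_1,c_2,\ell_0>0$, depending only on $\Omega$, with the following property. For each $\ell<\ell_0$, the filler and $\eta$ can be chosen so that, in the periodic case and in the finite case for all small $h$,
$$\fa_0\le\kappa_1\fb\ \text{ on }\cV_0,\qquad\fa_0\ge\kappa_2\fb\ \text{ on }\cV_1,\qquad\text{where }\kappa_1=C_1\ell^2,\quad\kappa_2=c_2\ell .$$
The first inequality also holds, per cell, on the span of the periodic space $\cV_0$ and $\Psi=\sum_vv_1\psi_v$.
\end{lemma}

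\begin{proof}
\emph{First inequality.} In the finite case, no discarded ball meets the support of an element of $\cV_0$. So we may compute with the full periodic family of balls. For a combination $\psi$ as above, $\fa_0(\psi)=\eta\fb(\psi)+\sum_Q\fa_Q(\psi)$. Here $Q$ runs over the unit cubes, and $\fa_Q\ge0$ is the contribution of the part of $Q$ outside the edge balls.

The function $\psi_v$ is constant on the nodes and has energy $O(\ell^3)$ in the necks. Outside $\cB_e$, the support of $\psi_{e,l}$ meets the nodes and necks only in a shell of thickness $\ell^2$, within distance $C\ell$ of the contact points. This set has volume $O(\ell^4)$, and $|\nabla\psi_{e,l}|\le C/\ell$ on it. So the energy there is $O(\ell^2)$.

As the radii of the filler balls and the uncovered volume tend to zero, the projection onto fields constant on the filler balls tends strongly to the identity on $L^2(\mathcal F\cap Q)$. Up to translation, only finitely many basis functions are involved. We can therefore fix the filler and $\eta\le\ell^2$ so that $\fa_Q\le C\ell^2$ for each of them. On $Q$, the function $\psi$ is a constant plus a combination of at most $32$ basis functions, with coefficients bounded by $C\max_{e\subset Q}|\nabla_e\psi|$. Summing over $Q$ proves the first inequality.

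\emph{Second inequality.} Let $u\in\cV$, and let $u_v$ be its mean on the ball of radius $\frac1{16}$ around $v$. For a kept edge $e=[v,v']$, let $u_e$ be the affine function with gradient $\nabla_eu$ and the same mean on $\cB_e$ as $u$. Let $\mathcal D_e^2$ be the sum of $\int_{\cB_e}|\nabla u-\nabla_eu|^2$ and of the energy of $u$ in the two adjacent nodes and necks outside $\cB_e$. Then $\sum_e\mathcal D_e^2\le6\fa_0(u)$.

Let $x_0$ be the contact point of $\cB_e$ and $O_v$, and let $O$ be its neck. Both $O\cap\cB_e$ and $O\cap O_v$ have volume comparable to $\ell^3$. Apply the Sobolev--Poincar\'e inequality in $L^6$ on $\cB_e$ and on $O_v$, and then H\"older's inequality. The means of $u$ on the two sets are, respectively,
$$u_e(x_0)+O(\ell^{-1/2}\mathcal D_e+\ell|\nabla_eu|)\qquad\text{and}\qquad u_v+O(\ell^{-1/2}\mathcal D_e).$$
By Poincar\'e's inequality on $O$, these means differ by at most
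$$C\ell^{-1/2}\|\nabla u\|_{L^2(O)}\le C(\ell^{-1/2}\mathcal D_e+\ell|\nabla_eu|).$$
The same holds at the other end of $e$. The two contact points are at distance $\frac12$, so
\begin{equation}\label{edge}
\sum_e\big|\nabla_eu\cdot(v'-v)-2(u_{v'}-u_v)\big|^2\le C\ell^{-1}\fa_0(u)+C\ell^2\fb(u).
\end{equation}

Next we find numbers $c_v$, vanishing off $\mathsf V$, such that
\begin{equation}\label{ext}
\sum_{e\text{ kept}}\big|(u_{v'}-u_v)-(c_{v'}-c_v)\big|^2\le C\fa_0(u).
\end{equation}
In the periodic case all $u_v$ are equal, and we take $c_v=0$. In the finite case, the set $\{x:\operatorname{dist}(x,\Omega/h)>2\}$ meets no kept ball. Since $\Omega$ is regular, reflection and Poincar\'e's inequality in a collar give an extension $\tilde u$ of $u$ from this set to $\R^3$ with $\|\nabla\tilde u\|^2\le C\fa_0(u)$. The constant is independent of $h$, because Dirichlet integrals scale homogeneously. The means $\tilde u_v$ of $\tilde u$ satisfy $\sum|\tilde u_{v'}-\tilde u_v|^2\le C\fa_0(u)$, where the sum is over all edges.

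Consider a vertex $v\notin\mathsf V$ adjacent to $\mathsf V$. Choose a signed coordinate direction whose scalar product with the nearby outer normal is at least $1/\sqrt3$. For small $h$, each of the first six steps in this direction increases the distance to $\Omega/h$ by at least $\frac12$. This path stays outside $\mathsf V$ and ends at a vertex where the means of $u$ and $\tilde u$ agree. The $\frac1{16}$-neighborhood of an edge with no endpoint in $\mathsf V$ meets no kept ball, and the paths have bounded overlap. Poincar\'e's inequality along the paths therefore gives $\sum_v|u_v-\tilde u_v|^2\le C\fa_0(u)$, where the sum is over all such vertices. So \eqref{ext} holds with $c_v=u_v-\tilde u_v$ on $\mathsf V$.

Let $\psi\in\cV_0$ have the coefficients $c_v$ and $d_{e,l}=(\nabla_eu)_l$. If $u\in\cV_1$, then orthogonality, \eqref{edge} and \eqref{ext} give
$$\fb(u)\le\fb(u-\psi)\le C\ell^{-1}\fa_0(u)+C\ell^2\fb(u).$$
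For small $\ell$ the last term can be absorbed. The constants do not depend on the filler or on $\eta$.
\end{proof}

\subsection{Stability and the value of $\sigma$}

Let $\kappa_1<\kappa\le\kappa_2/4$. By Lemma \ref{lem:two}, $\fa\le-(\kappa/\kappa_1-1)\fa_0$ on $\cV_0$ and $\fa\ge\frac34\fa_0$ on $\cV_1$. For $u_0\in\cV_0$ and $u_1\in\cV_1$, it follows that
$$\Re\fa(u_1+u_0,u_1-u_0)=\fa(u_1)-\fa(u_0)\ge c\big(\|\nabla u_0\|^2+\|\nabla u_1\|^2\big),$$
with $c>0$ independent of $h$. So the self-adjoint operator representing $\fa$ has a uniformly bounded inverse. By \eqref{galerkin}, the same holds for $T_h^0-\frac23$, and $N-\frac23$ is invertible.

To compute $\sigma=\sigma(\frac23)$, we work in the periodic case. Let $X=(\mathsf t-\iota^*\Pi_\#\iota)^{-1}\iota^*e_1$, and define $u$ by $\nabla u=e_1+\Pi_\#\iota X$. Since $M^*e_1=\mathsf m^{1/2}\iota^*e_1$, formula \eqref{galerkin} gives $\chi(\frac23)=-\langle\iota X,e_1\rangle$. Also $\iota^*\nabla u=\mathsf tX$. Hence the flux $\nabla u-\iota\mathsf t^{-1}\iota^*\nabla u=\nabla u-\iota X$ is orthogonal to periodic gradients. Therefore
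$$\fa(u,\cdot)=0\ \text{ on }\cV,\qquad\fa(u)=1-\langle\iota X,e_1\rangle=\sigma .$$
The function $\Psi-x_1$ is periodic, so $u=\Psi+u_0+u_1$ with $u_0\in\cV_0$ and $u_1\in\cV_1$. Consequently
$$\fa(\Psi+u_1)=\sigma+\fa(u_0)\le\sigma\le\sigma+\fa(u_1)=\fa(\Psi+u_0).$$

Now $\fb(\Psi)=4|\cB_e|=\pi/12$, and $\Psi$ is $\fb$-orthogonal to $\cV_0$. By Lemma \ref{lem:two}, $\fa(\Psi+u_0)\le-(\kappa-\kappa_1)\pi/12$. On the other hand,
$$\fb(\Psi+u_1)\le2\fb(\Psi)+\frac2{\kappa_2}\fa_0(u_1)\le2\fb(\Psi)+\frac4{\kappa_2}\big(\fa_0(\Psi+u_1)+\kappa_1\fb(\Psi)\big).$$
Since $\kappa_1<\kappa\le\kappa_2/4$, this gives $\fa(\Psi+u_1)\ge-3\kappa\fb(\Psi)$. Altogether,
\begin{equation}\label{sigmabounds}
-\kappa\le\sigma\le-\tfrac14(\kappa-\kappa_1).
\end{equation}

Finally, let $s=|\sigma_*|$ and take $\ell=s^{2/3}$. If $s$ is less than a constant $c_\Omega\in(0,1)$ depending only on $\Omega$, then $\ell<\ell_0$, $\kappa_1<s$ and $5s\le\kappa_2/4$. The value $\sigma$ depends continuously on $\kappa\in[s,5s]$. By \eqref{sigmabounds}, it is at least $-s$ at $\kappa=s$ and at most $-s$ at $\kappa=5s$. So $\sigma=\sigma_*$ for some $\kappa$ in this interval. Since $\sigma_*\ne0,-1$ and $N-\frac23$ is invertible, $\frac23\notin\Sigma$. This proves Proposition \ref{prop:gap}. \qed

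\end{document}
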